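# Prescribing $Q$-curvature on the standard sphere: a necessary and sufficient condition near the constants

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine which perturbations of a constant are $Q$-curvatures of conformal metrics on $\mathbb S^n$, for all $n\ge3$ and all orders $2\sigma<n$. For generic $f$ and small $\varepsilon$, the function $1+\varepsilon f$ is a $Q$-curvature if and only if the harmonic extension of $f$ to hyperbolic space has a critical point, or $n>2\sigma+2$ and $f$ has two critical points with negative Laplacian. No bound on the energy is assumed. We also describe the tangent cone to the set of $Q$-curvatures, count the solutions, and prove an obstruction valid for bounded measurable functions.

## §1. Introduction.

### 1.1. Statement of the problem.

Let $n\ge3$ and $0<\sigma<n/2$, and set
$$s=\frac{n-2\sigma}2,\qquad q=\frac ns,\qquad p=q-1 .$$
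Let $P$ be the conformally covariant operator of order $2\sigma$ on the standard sphere, normalized by $P1=1$. Up to a factor, it is the conformal Laplacian if $\sigma=1$ and the Paneitz operator if $\sigma=2$. A function $K$ is the normalized $Q$-curvature of a conformal metric when one can solve
$$Pu=Ku^p,\qquad u>0\ \text{ on }\mathbb S^n.\tag{E}$$
The Nirenberg problem asks for a description of these functions. Conformal invariance gives the Kazdan-Warner identity [17], [16]: if $K$ is of class $C^2$, every solution satisfies
$$\int_{\mathbb S^n}(X\cdot\nabla K)\,u^q=0\quad\text{for every conformal vector field }X.\tag{1.0.1}$$
This is not the only obstruction, see Han-Li [15], Malchiodi-Mayer [20] and Guo-Luo-Ma [14].

In the other direction, Chang-Yang [6] for $\sigma=1$, and Djadli-Malchiodi-Ould Ahmedou [11] for $\sigma=2$, solved (E) when $K$ is close to a constant and an explicit map from the unit ball to $\mathbb R^{n+1}$ is nondegenerate at the boundary and has non-zero degree. See also Ambrosetti-Garcia Azorero-Peral [2] and Felli [13].

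Our aim is to replace these sufficient conditions by a necessary and sufficient one. For necessity one has to control all solutions, and in high dimension their energy need not be bounded (Chen-Lin [8]).

### 1.2. Statement of the results.

Let $B$ be the unit ball of $\mathbb R^{n+1}$ with its hyperbolic metric and distance $\rho$. Integrals over $\mathbb S^n$ are averages. For $\xi\in B$ we set
$$U_\xi(x)=\Big(\frac{1-|\xi|^2}{|x-\xi|^2}\Big)^s,\qquad \Gamma_f(\xi)=\int fU_\xi^q .$$
The *bubbles* $U_\xi$ are the solutions of (E) for $K=1$, and $\Gamma_f$ is the hyperbolic harmonic extension of $f$. The zeros of the map of [6] and [11] correspond to the critical points of $\Gamma_f$. Our Laplacian $\Delta$ is nonpositive, contrary to that of [11], and we write
$$\mathcal K^-=\{a\in\mathbb S^n\mid \nabla f(a)=0,\ \Delta f(a)<0\}.$$

The main result requires no nondegeneracy.

**Theorem 1.1.** *For $f\in C^2(\mathbb S^n)$ the following are equivalent.*

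*(a) There are $f_k\to f$ in $C^2$ and $\varepsilon_k\to0^+$ such that (E) is solvable for $K=1+\varepsilon_kf_k$.*

*(b) $f$ is a $C^2$ limit of functions $g$ such that (E) is solvable for $K=1+\varepsilon g$ and all small $\varepsilon>0$.*

*(c) At least one of the following holds:*

- *(C1) $\Gamma_f$ has a critical point in $B$;*
- *(C2) $f$ has a critical point at which $\Delta f=0$;*
- *(C3) $n>2\sigma+2$, and $\mathcal K^-$ contains two points or a degenerate critical point of $f$.*

For generic $f$ we can list the solutions. Given $A\subset\mathcal K^-$ with $|A|\ge2$, consider the system
$$\Psi_a(r):=\frac s2\,r_a^{s-2}\sum_{b\in A\setminus\{a\}}\frac{r_b^s}{|a-b|^{2s}}=-\Delta f(a),\qquad a\in A,\tag{$S_A$}$$
and let $\mathcal S_A$ be the set of its solutions in $(0,\infty)^A$.

**Definition 1.2.** We say that $f\in C^2(\mathbb S^n)$ is *generic* if:

- (G1) $f$ is a Morse function and $\Delta f\ne0$ at its critical points;
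- (G2) $\Gamma_f$ is a Morse function;
- (G3) when $s>1$, the differential of $\Psi$ is invertible on each $\mathcal S_A$; when $s=2$, moreover, no $(S_A)$ has a solution on the boundary of $[0,\infty)^A$.

Generic functions form an open dense subset of $C^2(\mathbb S^n)$. For them, the set $\mathcal C$ of critical points of $\Gamma_f$ is finite, and so are the sets $\mathcal S_A$ when $s>1$ (Lemma 7.1).

**Theorem 1.3.** *Let $f$ be generic. There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $K=1+\varepsilon f$, all solutions of (E) are nondegenerate, and:*

*(i) if $n\le2\sigma+2$, there are exactly $|\mathcal C|$ solutions;*

*(ii) if $2\sigma+2<n\le2\sigma+4$, there are exactly $|\mathcal C|+\sum_A|\mathcal S_A|$ solutions;*

*(iii) if $n>2\sigma+4$, the solutions are in bijection with $\big(\mathcal C\times\mathbb N_0^{\mathcal K^-}\big)\sqcup\bigsqcup_A\big(\mathcal S_A\times\mathbb N_0^A\big)$.*

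*Each solution is $1+o(1)$ times a sum of bubbles described in section 7, uniformly with respect to the point of $\mathbb S^n$ and to the solution as $\varepsilon\to0$.*

**Corollary 1.4.** *For generic $f$ and small $\varepsilon>0$, the function $1+\varepsilon f$ is a $Q$-curvature if and only if $\Gamma_f$ has a critical point, or $n>2\sigma+2$ and $|\mathcal K^-|\ge2$.*

Thus, for the Paneitz operator and generic $f$, the vanishing of the map of [11] at some point is necessary and sufficient when $n=5,6$. When $n\ge7$ there is exactly one other source of solutions.

The last result only assumes, as in [11], that $K$ is uniformly close to a constant. Let $e_a(\xi)$ be the unit vector at $\xi$ pointing to $a\in\mathbb S^n$, and let $\omega_K(\xi)=\int|K-\Gamma_K(\xi)|U_\xi^q$.

**Theorem 1.5.** *For every $\delta>0$ there is $\varepsilon=\varepsilon(n,\sigma,\delta)>0$ with the following property. If $K$ is measurable, $\|K-1\|_\infty\le\varepsilon$ and (E) has a solution, then for every $a\in\mathbb S^n$ there are $\xi\in B$ and $\lambda\ge0$ such that*
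$$|\nabla\Gamma_K(\xi)+\lambda e_a(\xi)|\le\delta\,\omega_K(\xi).$$

### 1.3. Comments.

The sufficient conditions in Corollary 1.4 are not new for $\sigma=1$. Nondegenerate critical points of $\Gamma_f$ give solutions by [2]. Solutions with two peaks were constructed by Cao-Noussair-Yan [4]. For $n\ge5$, Malchiodi-Mayer [20] proved existence when $|\mathcal K^-|\ge2$ under an explicit pinching condition.

In low dimensions, necessity is close to the compactness theory of [5], [22], [18], [12], [16], and of [9] for $\sigma=1$, $n=5$. In high dimension, the nearest non-existence result known to us is that of [20], for specially constructed functions and $\sigma=1$. Blow-up of bounded energy with non-zero weak limit is studied in [1]. To our knowledge, the necessity in all dimensions, the enumeration and Theorem 1.5 are new. All our results concern functions near a constant, and the thresholds on $\varepsilon$ are not explicit.

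The main tool is Proposition 3.1. We test the equation against the coordinate functions and observe that, by convexity, the nonlinear remainder is a nonnegative measure. Seen from a suitably extreme bubble, all other bubbles lie in a single direction, so they pull in that direction, whatever their number. This replaces the moving planes by which Chen-Lin [7] obtained estimates like Proposition 4.2 for $\sigma=1$.

Interactions between bubbles are used as in Bahri-Coron [3]. Reductions in weighted sup norms occur in Wei-Yan [24] for many bubbles and in Premoselli [21] for towers.

Section 2 contains background material, section 3 the balance formula, and section 4 the non-existence result. In section 5 we decompose arbitrary solutions into bubbles. Sections 6 and 7 carry out a finite dimensional reduction which is uniform in the number of bubbles. The theorems are proved in section 8.

## §2. Preliminaries and background material.

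The operator $P$ multiplies spherical harmonics of degree $l$ by $\prod_{j=0}^{l-1}\frac{n-s+j}{s+j}$. Its inverse is
$$\mathcal Gh(x)=\gamma\int|x-y|^{-2s}h(y)\,dy,$$
with $\gamma$ fixed by $\mathcal G1=1$ (see [16]). A solution of (E) is a positive continuous function with $u=\mathcal G(Ku^p)$. It is $C^1$ when $K$ is $C^2$.

The operator $\mathcal G$ is compact on $L^1$, and $P$ has the eigenvalue $p$ only for $l=1$. Hence
$$\int(v-p\mathcal Gv)\,x=0,\qquad \|v\|_1\le C\Big(\|v-p\mathcal Gv\|_1+\Big|\int vx\Big|\Big).\tag{2.0.1}$$
Also, $\mathcal Gh_k\to0$ uniformly if $h_k$ is bounded in $L^\infty$ and tends to $0$ in $L^1$.

**Frames.** Let $\varphi$ be a Möbius transformation with $\varphi(0)=\xi$. If $u$ solves (E), then $(u/U_\xi)\circ\varphi$ solves (E) for $K\circ\varphi$. We call this substitution passing to the *frame* of $\xi$. Derivatives of $U_\xi$ are always hyperbolic derivatives in $\xi$, and they satisfy $|\nabla^lU_\xi|\le C_lU_\xi$. In the frame of $\xi$, the vector $e_a(\xi)$ is the position of $a$, and
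$$U_\xi=1,\qquad\nabla U_\xi=sx,\qquad\nabla\Gamma_K(\xi)=n\int Kx .$$

**Interactions.** We set $M_u(\xi)=\int uU_\xi^p$ and $I(\xi,\eta)=M_{U_\eta}(\xi)$. If $u$ solves (E), then $M_u(\xi)=\int Ku^pU_\xi$. In the frame of $\xi$ we have $\nabla M_u(\xi)=ps\int ux$.

The function $I(\cdot,\eta)$ is positive, radial about $\eta$, equal to $1$ at $\eta$, and its hyperbolic Laplacian is $-s(n-s)I$. So $\eta$ is its only critical point, and the Hessian there is $-c_0\,\mathrm{Id}$ with $c_0=ps^2/(n+1)$. Taking $\eta=0$, one finds
$$I(\xi,\eta)\sim b_0e^{-s\rho(\xi,\eta)}\quad\text{as }\rho(\xi,\eta)\to\infty,\qquad b_0=4^s/\gamma .\tag{2.0.2}$$
All derivatives of $I$ are bounded by multiples of $I$. Hence asymptotic formulas for $I$ which hold uniformly on balls of fixed radius can be differentiated.

**Charts.** The stereographic chart centered at $b\in\mathbb S^n$ sends $b$ to $0$, $-b$ to $\infty$, and $B$ to the half space $\{(y,t):t>0\}$, with $0\mapsto(0,1)$. In this chart
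$$U_{(y,t)}(x)=\Big(\frac{t(1+|x|^2)}{t^2+|x-y|^2}\Big)^s,\qquad\Gamma_f(y,t)=c_n\int_{\mathbb R^n}\frac{f(y+tz)}{(1+|z|^2)^n}\,dz,$$
and $2\cosh\rho=(|y-y'|^2+t^2+t'^2)/(tt')$. For the frame of $(y,t)$ we use $z\mapsto y+tz$. We write $\hat u=(1+|x|^2)^{-s}u$ and $\beta_b=-\frac2{n-2}\Delta f(b)$.

**Lemma 2.1.** *Let $f_k\to f$ in $C^2$, $x_k\to b$, $t\to0$ and $|y|\le Ct$. In the chart centered at $x_k$,*
$$\Gamma_{f_k}(y,t)=f_k(0)+Df_k(0)\cdot y+\tfrac12D^2f_k(0)[y,y]-\beta_bt^2+o(t^2).$$
*This formula can be differentiated with $t\partial_y$ and $t\partial_t$. Moreover $\omega_{f_k}(y,t)\le C(t|Df_k(0)|+t^2)$.*

**Proof.** The second order Taylor remainder of $f_k(tz)$ is $t^2R_k(z)$, where $|R_k|\le C|z|^2$ and $R_k\to0$ locally uniformly. The probability measure $c_n(1+|z|^2)^{-n}dz$ has second moment $n/(n-2)$, and the Euclidean Laplacian at $0$ is $4\Delta$. We conclude by dominated convergence. Derivatives fall on the kernel, and are bounded by multiples of it. □

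We use the Liouville theorem of Li [19] and Chen-Li-Ou [10]: *the positive locally bounded solutions of $w=|x|^{-2s}*w^p$ on $\mathbb R^n$ are a fixed constant times the functions $(t/(t^2+|x-y|^2))^s$.*

**Lemma 2.2.** *Let $K_k\to1$ uniformly, and let $u_k$ be solutions which are locally bounded off a finite set $S$. Along a subsequence, $u_k\to u$ locally uniformly off $S$ and $u_k^p\to u^p$ in $L^1$. Suppose that $u\not\equiv0$ and that $u$ is bounded near all points of $S$ but at most one. Then $u=U_\eta$ for some $\eta$. In that case $M_{u_k}\to I(\cdot,\eta)$ in $C^\infty_{loc}$, and $M_{u_k}$ has a critical point $\xi_k\to\eta$.*

**Proof.** Since $u_k\ge c\int u_k^p$, the masses are bounded. The integral equation then gives equicontinuity off $S$. If the weak limit of $u_k^p$ had an atom at $b\in S$, we would have $u\ge c|x-b|^{-2s}$. This is impossible, because $u^p\in L^1$ and $2sp>n$. So $u_k^p\to u^p$ in $L^1$ and $u=\mathcal G(u^p)$. We apply the Liouville theorem with the exceptional point at infinity. The last assertions follow from $M_{u_k}=\int K_ku_k^pU_\xi$. □

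**Lemma 2.3.** *Let $K\in C^2$, let $u$ solve (E), and put $F=K\hat u^p$ in a chart. For $\chi\in C_c^\infty(\mathbb R^n)$, and with a constant $c=c(n,\sigma)>0$,*
$$c\iint(\chi(x)-\chi(y))\frac{|y|^2-|x|^2}{|x-y|^{2s+2}}F(x)F(y)\,dxdy=-\int x\cdot\nabla(\chi K)\,\hat u^q\,dx .$$

**Proof.** An integration by parts shows that the right side equals $q\int\chi F(x\cdot\nabla\hat u+s\hat u)$. Now $\hat u$ is a constant times $|x|^{-2s}*F$, and
$$(x\cdot\nabla_x+s)(|x-y|^2+\delta)^{-s}=s\,\frac{|y|^2-|x|^2+\delta}{(|x-y|^2+\delta)^{s+1}} .$$
The term with $\delta$ in the numerator contributes $O(\delta^\sigma)$. We symmetrize the rest and let $\delta\to0$. □

## §3. A balance formula.

**Proposition 3.1.** *Let $K_k\to1$ uniformly and let $u_k$ be solutions. Let $\eta_k$ be points of $B$, written in charts with $a_k$ at infinity. Assume that, in the frame of $\eta_k$, the $u_k$ are locally bounded on $\mathbb R^n$ and $u_k(0)=1$. Then, along a subsequence, there are $\xi_k$ at bounded distance from $\eta_k$ and $\lambda_k\ge0$ such that*
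$$\nabla\Gamma_{K_k}(\xi_k)+\lambda_ke_{a_k}(\xi_k)=o(\omega_{K_k}(\xi_k)).\tag{3.1.1}$$
*In the frame of $\xi_k$ we have $\int_{\{u_k>2\}}u_k^p\le C\omega_{K_k}(\xi_k)$. If $u_k$ is bounded in that frame, then $\lambda_k=o(\omega_{K_k}(\xi_k))$.*

**Proof.** Let $\xi_k$ be given by Lemma 2.2. We pass to its frame and drop the index $k$. Then $\int ux=0$, and $u\to1$ locally uniformly off the point $e=e_{a_k}(\xi_k)$. Put
$$\kappa=\int K,\qquad w=\frac K\kappa-1,\qquad1+v=\kappa^{\frac1{p-1}}u,\qquad N=(1+v)^p-1-pv .$$
By convexity $N\ge0$. Let $\nu=\int(1+w)N$. The equation reads
$$v-p\mathcal Gv=\mathcal Gh,\qquad h=w+pwv+(1+w)N .$$
Since $\|w\|_\infty\to0$, (2.0.1) gives $\int hx=0$ and $\|v\|_1\le C(\|w\|_1+\nu)$.

Outside any fixed neighborhood of $e$ we have $N=o(|v|)$. As $N\ge0$, it follows that $\int(1+w)Nx=\nu e+o(\nu+\|v\|_1)$. Therefore
$$\int wx+\nu e=o(\nu+\|w\|_1).$$
In particular $\nu\le C\|w\|_1$. Since $\nabla\Gamma_K=n\kappa\int wx$ and $\omega_K=\kappa\|w\|_1$, we obtain (3.1.1) with $\lambda=n\kappa\nu$.

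On $\{u>2\}$ we have $N\ge cu^p$, which gives the second assertion. If $u$ is bounded, then $v\to0$ uniformly by Lemma 2.2. In that case $\nu=o(\|v\|_1)=o(\|w\|_1)$. □

**Remark 3.2.** Work in a chart with $a$ at infinity. Let $x_k$ be a maximum point of $\hat u_k$ and let $t_k=\hat u_k(x_k)^{-1/s}$. In the frame of $\eta_k=(x_k,t_k)$ we have $u_k\le(1+|z|^2)^s$ and $u_k(0)=1$. So Proposition 3.1 applies, for any sequence of solutions with $K_k\to1$ and any choice of $a$.

## §4. A priori estimates and non-existence.

In this section $K_k=1+\varepsilon_kf_k$, where $\varepsilon_k\to0^+$ and $f_k\to f$ in $C^2$, and $u_k$ is a solution of (E).

**Lemma 4.1.** *Assume that $x_k\to b$, that $t_k=u_k(x_k)^{-1/s}\to0$, and that $u_k\le Ct_k^{-s}$ on $B(x_k,R_kt_k)$ with $R_k\to\infty$. Apply Proposition 3.1 to $(0,t_k)$ in the chart centered at $x_k$. Then*
$$|\nabla f_k(x_k)|=O(t_k),\qquad\omega_{f_k}(\xi_k)=O(t_k^2),\qquad\Delta f(b)\le0 .$$
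*If $u_k$ is bounded in the frame of $\xi_k$, then $\Delta f(b)=0$.*

**Proof.** Write $\xi_k=(y,t)$, so that $|y|\le Ct$ and $t\asymp t_k$. The vector in (3.1.1) is $e=t\partial_t$. By Lemma 2.1, the two components of (3.1.1) are
$$tDf_k(0)+O(t^2)=o(t|Df_k(0)|+t^2),\qquad-2\beta_bt^2+\lambda_k/\varepsilon_k=o(t|Df_k(0)|+t^2).$$
All the assertions follow. □

**Proposition 4.2.** *Assume that $\Delta f\neq0$ at the critical points of $f$, and that the points of $\mathcal K^-$ are nondegenerate and are critical for every $f_k$. Let $d(x)=\mathrm{dist}(x,\mathcal K^-)$. Then $u_k\le Cd^{-s}$.*

**Proof.** The set $\mathcal K^-$ is finite, and it contains the maximum points of $f$. Suppose that the maximum of $d^su_k$, attained at $x_k\to b$, tends to infinity. Then $t_k=u_k(x_k)^{-1/s}=o(d(x_k))$, and Lemma 4.1 applies. It gives $b\in\mathcal K^-$. By nondegeneracy,
$$d(x_k)\le C|\nabla f_k(x_k)|=O(t_k),$$
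which is a contradiction. □

**Proposition 4.3.** *At least one of (C1), (C2), (C3) holds.*

**Proof.** Assume that all three fail.

*Case $s\le1$.* Let $x_k$ be a maximum point of $u_k$ and let $t_k=u_k(x_k)^{-1/s}$. The equation shows that $t_k\le C$. If $t_k$ stays away from $0$, then $u_k$ is bounded. Proposition 3.1 then gives $\nabla\Gamma_{f_k}(\xi_k)\to0$ with $\xi_k$ in a compact set, which is (C1).

So we may assume that $t_k\to0$, and Lemma 4.1 applies. In the frame of $\xi_k$ we have $u_k\le Ct_k^{-2s}$, and hence
$$\int_{\{u_k>2\}}u_k^q\le C\varepsilon_kt_k^{2-2s}\to0 .$$
Thus $V_k=K_ku_k^{p-1}1_{\{u_k>2\}}$ tends to $0$ in $L^{n/2\sigma}$, and $u_k\le\mathcal G(V_ku_k)+C$. We argue as in [23] and [11, §3]. The Hardy-Littlewood-Sobolev inequality gives $\|u_k\|_m\le o(1)\|u_k\|_m+C$ for every finite $m>n/2s$. So $u_k$ is bounded in all these spaces, and then in $L^\infty$. Lemma 4.1 now gives (C2).

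*Case $s>1$.* Here $\mathcal K^-=\{a\}$, where $a$ is a nondegenerate maximum. After small rotations, $a$ is critical for every $f_k$. So $u_k\le C|x-a|^{-s}$. By Lemma 2.2, $u_k$ converges off $a$ to $0$ or to a bubble.

Suppose that the limit is $0$, and use Remark 3.2 with $a$ at infinity. Since $\hat u_k\le C(1+|x|)^{-s}$, we have $t_k\to\infty$ and $|x_k|\le Ct_k$. So, in the chart centered at $a$, the point $\xi_k=(y,t)$ satisfies $t\to0$ and $|y|\le Ct$. The field $X=-(y\partial_y+t\partial_t)$ has bounded length at $\xi_k$, and $\langle X,e_a\rangle=1$. By Lemma 2.1 and the negativity of the Hessian at $a$,
$$X\Gamma_{f_k}(\xi_k)\ge\beta_at^2,\qquad\omega_{f_k}(\xi_k)=O(t^2).$$
This contradicts the scalar product of (3.1.1) with $X$.

So the limit is a bubble $U_\xi$. If $X$ is a conformal field vanishing at $a$, then $|X\cdot\nabla f_k|u_k^q\le C|x-a|^{2-n}$. By dominated convergence in (1.0.1),
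$$X\Gamma_f(\xi)=\int(X\cdot\nabla f)U_\xi^q=0,$$
where $X$ is extended to $B$ as a Killing field. The stabilizer of $a$ is transitive on $B$, so $\nabla\Gamma_f(\xi)=0$. This is (C1). □

## §5. Decomposition of the solutions.

From now on $f$ is fixed and satisfies (G1), $K=1+\varepsilon f$, and we consider sequences with $\varepsilon\to0$ without writing the index.

Let $T=\bigcup_{a\in\mathcal K^-}[0,a)\subset B$. On this union of rays, $\rho$ differs from the path distance by a bounded amount. For $x\notin\mathcal K^-$ let $\pi(x)=(1-d(x)/2)a$, where $a\in\mathcal K^-$ is nearest to $x$.

For $\xi\in T$ we have $|x-\xi|\asymp|\pi(x)-\xi|+(1-|\xi|)+d(x)$. Hence, for $\xi$ at bounded distance from $T$,
$$d(x)^sU_\xi(x)\asymp e^{-s\rho(\pi(x),\xi)} .\tag{5.0.1}$$
Moreover, the image of the measure $d^{-n}dx$ under $\pi$ gives bounded mass to unit segments of $T$.

**Definition 5.1.** A sequence of finite sets $\Xi=\{\xi_i\}\subset B$ is *admissible* if they stay at bounded distance from $T$ and $\min_{i\ne j}\rho(\xi_i,\xi_j)\to\infty$. Their cardinality need not be bounded. We write
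$$U_i=U_{\xi_i},\qquad W=\sum U_i,\qquad I_{ij}=I(\xi_i,\xi_j).$$
The *core* of $\xi_i$ is $\Omega_i=\{x:\rho(\pi(x),\xi_i)\le R\}$, where $4R$ is the minimum of $|\log\varepsilon|$ and of all the mutual distances.

All estimates below are uniform in $i$ and in the cardinality of $\Xi$.

**Lemma 5.2.** *(i) The cores are disjoint, $W=(1+o(1))U_i$ on $\Omega_i$, and $\sum_{j\ne i}I_{ij}=o(1)$. In the frame of $\xi_i$, the complement of $\Omega_i$ has measure $o(1)$.*

*(ii) Let $V=\sum U_j$ over a subfamily of $\Xi$. Then $V^p\asymp\sum U_j^p$. If $|h|\le CV^p$, and $h=o(V^p)$ on the cores of the subfamily, then $\mathcal G|h|=o(V)$. In particular $\int|h|U_i=o(\int VU_i^p)$.*

**Proof.** A shell of unit width centered near $T$ contains boundedly many points of $\Xi$. So (i) and the first part of (ii) follow from (5.0.1) and (2.0.2) by summing geometric series. Next,
$$|h|\le\sum_j\big(o(1)+C1_{\Omega_j^c}\big)U_j^p,$$
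and $\mathcal G(1_{\Omega_j^c}U_j^p)=o(U_j)$, as one sees in the frame of $\xi_j$. Finally, $\int|h|U_i=\int\mathcal G|h|\,U_i^p$. □

Now let $u$ be a sequence of solutions and let $M=M_u$. By Proposition 4.2, $u\le Cd^{-s}$. Note that $|\nabla\log M|\le C$.

**Lemma 5.3.** *We have $d^su\asymp M\circ\pi$. For a fixed small $\delta>0$, the set $Z=\{\tau\in T:M(\tau)\ge\delta\}$ is compact and non-empty, and $M\le Ce^{-s\rho(\cdot,Z)}$ on $T$.*

**Proof.** With $d=d(x)$,
$$d^{-s}M(\pi(x))\asymp\int(d+|x-y|)^{-2s}u(y)^p\,dy\le Cu(x).$$
This gives one inequality, and it shows that $M\le C$ on $T$.

For the other inequality, split the integral defining $u(x)$ at $|x-y|=\theta d$, and use $u^{p-1}\le Cd^{-2\sigma}$ in the inner part. The finite number $H=\sup d^su/M\circ\pi$ satisfies $H\le C_\theta+C\theta^{2\sigma}H$. Taking $\theta$ small gives $H\le C$. By (5.0.1) we deduce
$$M(\tau)\le C\int_Te^{-s\rho(\tau,\tau')}M(\tau')^p\,d\tau',\qquad\tau\in T.\tag{5.3.1}$$

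Each $u$ is bounded, so $M\le C(u)e^{-s\rho(0,\cdot)}$ and $Z$ is compact. Fix $s'\in(s/p,s)$. Let $\phi=e^{-s'\rho(\cdot,Z)}$, or $\phi=1$ if $Z$ is empty. Since $M^p\le C1_Z+\delta^{p-1}M$, (5.3.1) gives
$$\sup M/\phi\le C+C\delta^{p-1}\sup M/\phi,$$
and the first term is absent if $Z$ is empty. So, for small $\delta$, the set $Z$ is not empty and $M\le C\phi$.

We insert this bound in (5.3.1). The component of $T\setminus Z$ containing $\tau$ has boundedly many endpoints. Since $ps'>s$, it contributes at most $Ce^{-s\rho(\tau,Z)}$. The rest of $T$ is at distance at least $\rho(\tau,Z)-C$ from $\tau$, so it contributes no more. □

**Lemma 5.4.** *There is $\ell_0$ such that, if a segment of a ray $[0,a)$ has length $\ell>\ell_0$ and meets $Z$ exactly at its two endpoints, then $e^{-s\ell}\le C\varepsilon$.*

**Proof.** In the chart centered at $a$, let the endpoints be $(0,t_1)$ and $(0,t_2)$, with $t_2=e^{-\ell}t_1$. Let $t_*=\sqrt{t_1t_2}$. Apply Lemma 2.3 with $\chi$ radial and nonincreasing, equal to $1$ for $|x|\le t_*$ and to $0$ for $|x|\ge2t_*$, with $|\nabla\chi|\le C/t_*$.

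The integrand on the left is nonnegative. By Lemma 5.3, $F$ has mass at least $ct_i^s$ in the shell $\{t_i/2\le|x|\le t_i\}$. So the left side is at least $ct_1^st_2^st_1^{-2s}=ce^{-s\ell}$.

On the right side, the term containing $\nabla K$ is $O(\varepsilon)$, since $\hat u^q\le C|x|^{-n}$. The term containing $\nabla\chi$ is at most $CM(0,t_*)^q\le Ce^{-qs\ell/2}$. As $q>2$, it is absorbed when $\ell$ is large. □

**Proposition 5.5.** *There is an admissible sequence $\Xi$ such that $\nabla M_u(\xi_i)=0$ for all $i$, and $u/W\to1$ uniformly.*

**Proof.** We claim that, for any choice of $\tau\in Z$, a subsequence of $u$ converges in the frame of $\tau$ to a bubble, in the sense of Lemma 2.2. A limit cannot be zero, because $M(\tau)\ge\delta$.

Call $\tau'\in Z\cap[0,a)$ *terminal* if it is followed on this ray by an open segment of length greater than $\ell_0$ which does not meet $Z$. By Lemma 5.4, the length of the largest such segment tends to infinity.

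Suppose that $\tau'$ is terminal and $\tau'\to a$. In its frame, $u$ is locally bounded off $\{0,\infty\}$. By Lemma 5.3, the limit is bounded near $0$, so it is a bubble $U_\eta$. Since $M\to I(\cdot,\eta)$, there is $L$ such that, for each fixed $L'$, eventually no point of $Z$ has distance between $L$ and $L'$ from $\tau'$.

Now let $\tau\in Z\cap[0,a)$, and let $\tau'$ be the first terminal point at or beyond $\tau$. Between these points $Z$ has no gap longer than $\ell_0$. By the preceding paragraph, $\rho(\tau,\tau')$ is bounded. This proves the claim when $\tau\to a$.

Suppose instead that $\tau$ stays bounded. After extraction, on each ray either $Z$ leaves every compact set, or there is a bounded terminal point. In both cases Lemma 5.3 shows that the limit of $u$ is bounded near the end of that ray. So the limit is a bubble, and the claim is proved.

In the frame of $\tau$, the limit $U_\eta$ satisfies $I(0,\eta)\ge\delta$, so $\rho(0,\eta)$ is bounded in terms of $\delta$. Consequently every $\tau\in Z$ lies at uniformly bounded distance from a critical point of $M$ in whose frame $\|u^p-1\|_1=o(1)$, uniformly in $\tau$. Let $\Xi$ be the set of these critical points. Two of them at bounded distance coincide, because $I(\cdot,\eta)$ has a single critical point, which is nondegenerate. So $\Xi$ is admissible.

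Lemma 5.3 gives $u\le CW$. We write $u-W=\mathcal G(Ku^p-\sum U_j^p)$. The function $(Ku^p-U_j^p)1_{\Omega_j}$ is bounded and $o(1)$ in $L^1$ in the frame of $\xi_j$, so its image under $\mathcal G$ is $o(U_j)$. Lemma 5.2 applies to what remains. Hence $u-W=o(W)$. □

## §6. Finite dimensional reduction.

Let $\Xi$ be admissible. We use the norm $\|\phi\|=\sup|\phi|/W$ on $C^0(\mathbb S^n)$, and the maximum norm on families of vectors $\Lambda_j\in T_{\xi_j}B$. Consider the system
$$u=\mathcal G(Ku^p)+\sum_j\Lambda_j\cdot\nabla U_j,\qquad\nabla M_u(\xi_i)=0\ \text{ for all }i.\tag{6.0.1}$$
A dot denotes the covariant derivative along a motion of $\Xi$ with velocities $c_j$, where $|c_j|\le1$.

**Proposition 6.1.** *Eventually, (6.0.1) has a unique solution in a ball of fixed radius about $(W,0)$. It is $C^1$ in $\Xi$, and*
$$u=W+o(W),\qquad\dot u=\dot W+o(W),\qquad|\Lambda|+|\dot\Lambda|=o(1).$$

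**Proof.** Write (6.0.1) as $\Phi(u,\Lambda)=0$. By Lemma 5.2, $\Phi(W,0)=o(1)$ and $D\Phi$ is uniformly Lipschitz on $\|u-W\|\le\frac12$. The operator $D\Phi(W,0)$ is Fredholm of index $0$. We show that its inverse is uniformly bounded.

Let $\|\phi\|+|\Lambda|\le1$ and $D\Phi(W,0)(\phi,\Lambda)=o(1)$. By Lemma 5.2,
$$\phi=p\sum_j\mathcal G(U_j^{p-1}\phi1_{\Omega_j})+\sum_j\Lambda_j\cdot\nabla U_j+o(W).\tag{6.1.1}$$
On $\Omega_i$, the terms with $j\ne i$ add up to $o(U_i)$. So, in the frame of $\xi_i$, the bounded function $\psi=\phi1_{\Omega_i}$ satisfies
$$\psi-p\mathcal G\psi=s\Lambda_i\cdot x+o(1)\ \text{ in }L^1,\qquad\int\psi x=o(1).$$
By (2.0.1), $\Lambda_i=o(1)$ and $\|\psi\|_1=o(1)$. Hence $\mathcal G\psi=o(1)$ uniformly, and (6.1.1) gives $\|\phi\|=o(1)$. This proves the bound on the inverse. The contraction principle and the implicit function theorem give the solution and its regularity.

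Differentiating (6.0.1), we get
$$D\Phi(\dot u,\dot\Lambda)=\big(o(W),\,(-\nabla^2M_u(\xi_i)c_i)_i\big).$$
The pair $(\dot W,0)$ satisfies the same equation up to $o(1)$. For the first component, this follows from $\dot U_j=p\mathcal G(U_j^{p-1}\dot U_j)$ and Lemma 5.2. For the second, it follows by differentiating the identity $\nabla_1I(\xi,\xi)=0$. Thus $(\dot u-\dot W,\dot\Lambda)=o(1)$. □

For each $i$ we choose a ray $[0,a)$ at bounded distance from $\xi_i$, and we write $\xi_i=(y_i,t_i)$ in the chart centered at $a$. Then $|y_i|\le Ct_i$ and $t_i\le C$. Define
$$\mathcal J(\Xi)=\frac12\int uPu-\frac1q\int Ku^q,\qquad\mathcal E(\Xi)=\frac\varepsilon q\sum_i\Gamma_f(\xi_i)+\sum_{i<j}I_{ij},\qquad m_i=\varepsilon t_i^2+\sum_{j\ne i}I_{ij}.$$

**Proposition 6.2.** *The function $\mathcal J$ is $C^2$. The configuration $\Xi$ is critical for $\mathcal J$ if and only if $\Lambda=0$. In that case $u$ solves (E), and it is nondegenerate if $\nabla^2\mathcal J$ is invertible. We have*
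$$\nabla_i\mathcal J=-\nabla_i\mathcal E+o(m_i),\tag{6.2.1}$$
*and, at critical points of $\mathcal J$,*
$$\nabla^2_{ij}\mathcal J=-\nabla^2_{ij}\mathcal E+o(\min(m_i,m_j)).\tag{6.2.2}$$

**Proof.** Differentiating the constraints, we find
$$\dot{\mathcal J}=\sum_j\Lambda_j\cdot\nabla M_{\dot u}(\xi_j)=-\sum_j\nabla^2M_u(\xi_j)[\Lambda_j,c_j].$$
So $\nabla_i\mathcal J=L_i\Lambda_i$, where $L_i=-\nabla^2M_u(\xi_i)=c_0\mathrm{Id}+o(1)$. This gives the first two assertions.

Let $\Lambda=0$ and let $\phi=p\mathcal G(Ku^{p-1}\phi)$. Choose $c_i=L_i^{-1}\nabla M_\phi(\xi_i)$. Then $(\phi,0)$ solves the differentiated system, so $(\dot u,\dot\Lambda)=(\phi,0)$. If $\nabla^2\mathcal J$ is invertible, this forces $c=0$ and $\phi=0$.

*Proof of (6.2.1).* Fix $i$ and its ray $[0,a)$. Put
$$U=U_i,\quad V=W-U,\quad w=\frac K{K(a)}-1,\quad\alpha=K(a)^{\frac1{p-1}},\quad v=\alpha u-U,$$
and let $N=(U+v)^p-U^p-pU^{p-1}v$. Then $v-p\mathcal G(U^{p-1}v)=\mathcal Gh$, where
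$$h=wU^p+pwU^{p-1}v+(1+w)N+\alpha\sum_j\Lambda_j\cdot\nabla(U_j^p).$$
Testing this equation with $\nabla(U^p)$, and using the constraint, we get
$$\int h\,\nabla U=0,\qquad\int v\,\nabla(U^p)=0.\tag{6.2.3}$$
We pass to the frame of $\xi_i$. Since $\nabla f(a)=0$ and $n\ge3$, we have $\|w\|_1\le C\varepsilon t_i^2$. Also $\|w\|_\infty=o(1)$ and $v=V+o(1+V)$.

Fix a small $\theta>0$. On $\{V\le\theta\}$ we have $N\le C\theta|v|$. On $\{V>\theta\}$ we have $N\le C_\theta V^p$. On $\Omega_j$, for $j\ne i$, we have $V\to\infty$ and $N=(1+o(1))U_j^p$. So Lemma 5.2 (ii) applies to
$$(1+w)N1_{\{V>\theta\}}-\sum_{j\ne i}U_j^p .$$
As $\theta$ is arbitrary and $\Lambda=o(1)$, we obtain
$$h=w+\sum_{j\ne i}U_j^p+\alpha ps\,\Lambda_i\cdot x+o(\|v\|_1+m_i)\quad\text{in }L^1.\tag{6.2.4}$$
By (6.2.3) and (2.0.1), it follows that $|\Lambda_i|+\|v\|_1\le Cm_i$. The first equation of (6.2.3) now reads
$$\frac{\varepsilon}{qK(a)}\nabla\Gamma_f(\xi_i)+\sum_{j\ne i}\nabla_iI_{ij}+\alpha c_0\Lambda_i=o(m_i).$$
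This is (6.2.1).

*Proof of (6.2.2).* We differentiate at a point where $\Lambda=0$, keeping the frame fixed. We have $\dot v=\dot V+o(1+V)$, $|\dot V|\le CV$, and
$$\dot N=p\big((1+v)^{p-1}-1\big)\dot v+p\big((1+v)^{p-1}-1-(p-1)v\big)\dot U .$$
This is $O(\theta(|v|+|\dot v|))$ on $\{V\le\theta\}$, and at most $C_\theta V^p$ in absolute value elsewhere. On $\Omega_j$, for $j\neq i$, it equals $pU_j^{p-1}\dot U_j+o(V^p)$. As before,
$$\dot h=pw\dot U+\sum_{j\ne i}pU_j^{p-1}\dot U_j+\alpha ps\,\dot\Lambda_i\cdot x+o(\|\dot v\|_1+m_i)\quad\text{in }L^1.\tag{6.2.5}$$
Moreover $\dot v-p\mathcal G\dot v=\mathcal G(\dot h+p(p-1)\dot Uv)$. The derivative of (6.2.3) shows that $\int\dot hx$ and $\int\dot vx$ are $O(m_i)$. Hence $|\dot\Lambda_i|+\|\dot v\|_1\le Cm_i$.

Inserting (6.2.4) and (6.2.5) in the derivative of $\int h\nabla U=0$, we find
$$c_0\dot\Lambda_i=-\sum_j\nabla^2_{ij}\mathcal E\,c_j+o(m_i).$$
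This gives (6.2.2) with error $o(m_i)$. Both Hessians are symmetric, so the error is also $o(m_j)$. □

## §7. Study of the reduced problem.

**Lemma 7.1.** *Generic functions form an open dense subset of $C^2(\mathbb S^n)$. Let $f$ be generic. Then $\mathcal C$ is finite. If $s>1$, each $\mathcal S_A$ is finite, it has exactly one element when $|A|=2$, and any sequence $r$ with $\Psi(r)\to(-\Delta f(a))_{a\in A}$ has a subsequence converging to a point of $\mathcal S_A$.*

**Proof.** Condition (G1) is open and dense. Under (G1), Lemma 2.1 confines $\mathcal C$ to a compact set, locally uniformly in $f$.

Let $s>1$ and suppose that all $\Psi_a(r)\asymp1$. If $r_a\ge r_b$ are the two largest components, then $r_a^2\asymp r_a^sr_b^s\asymp r_b^2$, so both are $\asymp1$. Every other component satisfies $r_c^{s-2}\asymp1$. Hence $r$ stays in a compact subset of $(0,\infty)^A$ if $s\ne2$, and of $[0,\infty)^A$ if $s=2$. This proves the finiteness, convergence and openness assertions. For $|A|=2$ the system is linear in $\log r$, with determinant $4-4s\ne0$.

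The numbers $\Delta f(a)$ can be varied independently without moving the critical points. So (G3) is dense by Sard's theorem; when $s=2$, note that the image of the boundary of the orthant has measure zero.

Finally, the map $\xi\mapsto(\Gamma_{x_l}(\xi))_l$ is a submersion. Indeed, its derivatives along the fields $\nabla x_m$ form the positive definite matrix $\int\nabla x_l\cdot\nabla x_m\,U_\xi^q$. By transversality, (G2) holds for $f+\alpha\cdot x$ for almost every $\alpha\in\mathbb R^{n+1}$. □

From now on $f$ is generic. Let $\Xi$ be admissible. After extraction, at most one point $\xi_0$, called *central*, stays bounded, and the others tend to $\mathcal K^-$. Each of these belongs to one ray, and the points of a ray are ordered by decreasing $t_i$. We say that $j$ is *above* $i$ if it comes later on the same ray, and we denote by $i^+$ the next point. Then $t_{i^+}=o(t_i)$.

For a non-central point $i$ of the ray $[0,a)$, put
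$$Y_i=\sum_{j\ne i,\ j\text{ not above }i}U_j(a).$$
If $j$ occurs in this sum, (2.0.2) gives $I((y,t),\xi_j)\sim b_0t^sU_j(a)$ for $(y,t)$ at bounded distance from $\xi_i$. The points above $i$ contribute $O(Y_{i^+}t_{i^+}^s)$, which is read as $0$ if there is none.

Let $H_a$ be the Hessian of $f$ at $a$ in the chart. As a function of $\xi_i=(y,t)$, up to an additive constant and in the $C^2$ sense,
$$\mathcal E=\frac\varepsilon q\Big(\frac12H_a[y,y]-\beta_at^2\Big)+b_0Y_it^s+O(Y_{i^+}t_{i^+}^s)+o(\varepsilon t_i^2+Y_it_i^s).\tag{7.1.1}$$

We now define the configurations which occur. A *root* is a point $\zeta\in\mathcal C$ or, if $s>1$, a pair $(A,r)$ with $r\in\mathcal S_A$. A *label* is a root together with integers $l_a\ge0$, indexed by $\mathcal K^-$ in the first case and by $A$ in the second. If $s\le2$, all $l_a$ are required to be $0$. For $s>1$ define $\mu$ by
$$\mu^{2s-2}=\frac{2s\,\varepsilon}{n(n-2)4^sb_0}.$$
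Fix a small $\delta>0$. The *domain* $\mathcal D$ of a label consists of the following configurations.

- For a root $\zeta$, there is a central point with $\rho(\xi_0,\zeta)\le\delta$.
- For a root $(A,r)$, there is a point $(y_a,t_a)$ for each $a\in A$, with $|y_a|\le\delta t_a$ and $|\log(t_a/\mu r_a)|\le\delta$.
- On the ray $[0,a)$ there are $l_a$ further points, called *upper* points. Let $i^-$ be the point preceding $i$ on the ray, or $\xi_0$ if there is none. We require $|y_i|\le\delta t_i$ and $|z_i|\le\delta$, where
$$e^{z_i}=\frac{nb_0\,t_i^{s-2}\,U_{i^-}(a)}{2\beta_a\varepsilon}.$$

In these coordinates $\mathcal D$ is a product of balls. For upper points, $(t_i/t_{i^-})^{s-2}\asymp\varepsilon t_{i^-}^2$. So all these configurations are admissible as $\varepsilon\to0$, uniformly in the label. Moreover $Y_i\sim U_{i^-}(a)$ for upper points, and $m_i\asymp\varepsilon t_i^2$ for all points.

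**Lemma 7.2.** *If $\Xi$ is an admissible sequence of critical points of $\mathcal J$, then along a subsequence $\Xi$ lies in the domain of a label, which may depend on the index.*

**Proof.** By (6.2.1), $\nabla_i\mathcal E=o(m_i)$. Applying $t\partial_t$ to (7.1.1) gives
$$nb_0Y_it_i^s-2\beta_a\varepsilon t_i^2=O(Y_{i^+}t_{i^+}^s)+o(\varepsilon t_i^2+Y_it_i^s).$$
Since $t_{i^+}=o(t_i)$, a descending induction on each ray shows that $Y_it_i^s\le C\varepsilon t_i^2$, with $C$ independent of the number of points. The right side above is therefore $o(\varepsilon t_i^2)$. Using also the derivatives in $y$, we get
$$y_i=o(t_i),\qquad nb_0Y_it_i^{s-2}=(2\beta_a+o(1))\,\varepsilon.\tag{7.2.1}$$

Suppose that $i$ is preceded by another point of its ray, or that there is a central point. Then $Y_i\sim U_{i^-}(a)\ge c$. So (7.2.1) forces $s>2$ and $z_i=o(1)$.

If there is a central point, then $\sum_jI_{0j}\le C\sum_jY_jt_j^s=o(\varepsilon)$. Hence $\nabla\Gamma_f(\xi_0)\to0$, and $\xi_0$ tends to a point of $\mathcal C$.

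If there is none, let $A$ be the set of occupied rays and let $(y_a,t_a)$ be their first points. For these,
$$Y_a=(1+o(1))\sum_{b\in A\setminus\{a\}}(4t_b)^s|a-b|^{-2s}.$$
By (7.2.1), this sum is not empty, so $|A|\ge2$. For the smallest $t_a$ we get $t_a^{2s-2}\le C\varepsilon$, so $s>1$. Then (7.2.1) says that $\Psi_a(t/\mu)\to-\Delta f(a)$, and we conclude by Lemma 7.1. □

**Proposition 7.3.** *For small $\varepsilon$, independently of the label, $\mathcal J$ has exactly one critical point in $\mathcal D$, and it is nondegenerate.*

**Proof.** Put $\bar m_0=\varepsilon/q$ for a central point and $\bar m_i=\varepsilon t_i^2/q$ for the others. We use the orthonormal bases $(t\partial_y,t\partial_t)$ at non-central points. By (6.2.1) and (7.1.1), the vector $-\nabla_i\mathcal J/\bar m_i$ equals, up to a uniform $o(1)$,
$$\nabla\Gamma_f(\xi_0),\qquad\Big(H_a\frac{y_a}{t_a},\ \frac4{n-2}\big(\Psi_a(t/\mu)+\Delta f(a)\big)\Big),\qquad\Big(H_a\frac{y_i}{t_i},\ 2\beta_a(e^{z_i}-1)\Big),$$
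for a central point, a point of a root $(A,r)$, and an upper point respectively.

In the coordinates of $\mathcal D$, this model is a product of maps taken from a finite list. For small $\delta$, each factor has a single zero, which is nondegenerate. So $\nabla\mathcal J$ does not vanish on $\partial\mathcal D$, and its degree is $\pm1$. Each of its zeros is within $o(1)$ of the center of $\mathcal D$ in every coordinate.

At a zero, consider the symmetric matrix with entries $-\nabla^2_{ij}\mathcal J/\sqrt{\bar m_i\bar m_j}$. We divide it into one block for the root and one for each upper point. By (6.2.2), (7.1.1) and (2.0.2), the diagonal blocks are, up to $o(1)$,
$$\nabla^2\Gamma_f(\zeta),\qquad\bigoplus_{a\in A}H_a\oplus\Big(\frac{4r_a}{n-2}\,\partial_b\Psi_a(r)\Big)_{a,b},\qquad H_a\oplus2(s-2)\beta_a .$$
They are invertible, and they too come from a finite list.

Let $i$ and $j$ lie in different blocks, with $m_j\le m_i$. Then $j$ is an upper point, and $|\nabla^2_{ij}\mathcal J|\le CI_{ij}+o(m_j)$. If $i\ne j^-$, then $I_{ij}=o(m_j)$. If $i=j^-$, then $I_{ij}\le Cm_j$ and $m_j=o(m_i)$. In both cases the normalized entry is at most $o(1)(m_j/m_i)^{1/4}$.

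Along each ray the $m_j$ decrease at least geometrically. So the off-diagonal part has row sums $o(1)$, and hence operator norm $o(1)$. All critical points in $\mathcal D$ are therefore nondegenerate and have the same index. Since the degree is $\pm1$, there is exactly one. □

## §8. Proof of the Theorems and of Corollary 1.4.

**Proof of Theorem 1.5.** If the statement failed for some $\delta$, there would be $K_k\to1$, solutions $u_k$, and points $a_k$ for which no pair $(\xi,\lambda)$ satisfies the inequality. This contradicts Remark 3.2 and (3.1.1). □

**Proof of Theorem 1.3 and of Corollary 1.4.** By Propositions 7.3 and 6.2, for small $\varepsilon$ each label gives a nondegenerate solution of (E), of the form $(1+o(1))W$.

Different labels give different solutions. Indeed, suppose that $\Xi$ and $\Xi'$ give the same one. Then $M_{W'}(\xi_i)=1+o(1)$, so $\xi_i$ is at distance $o(1)$ from a point of $\Xi'$, and conversely. Hence the roots agree, and so do the numbers of points on each ray.

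Suppose that, along a sequence $\varepsilon\to0$, there were solutions not obtained in this way. Let $\Xi$ be given by Proposition 5.5. Then $(u,0)$ is the solution of (6.0.1) given by Proposition 6.1, so $\Xi$ is critical for $\mathcal J$. By Lemma 7.2, along a subsequence, $\Xi$ lies in the domain of a label. By the uniqueness in Proposition 7.3, $u$ is the solution attached to that label, which is a contradiction.

Counting the labels gives (i), (ii) and (iii). The Corollary follows, because $\mathcal S_A$ is not empty when $s>1$ and $|A|=2$. □

**Proof of Theorem 1.1.** Clearly (b) implies (a), and (a) implies (c) by Proposition 4.3. Assume (c).

Let $\mathcal O$ be the set of $g\in C^2$ such that $\Gamma_g$ has a nondegenerate critical point, or $s>1$ and $g$ has two nondegenerate critical points with negative Laplacian. This set is open. Generic functions are dense in it, and Corollary 1.4 applies to them. So it is enough to show that $f\in\overline{\mathcal O}$.

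*Case (C1).* Work in the frame of the critical point. Let $Q$ be an invertible trace-free symmetric matrix, and add $\theta\,Qx\cdot x$ to $f$. The point remains critical. The Hessian of $\Gamma_f$ changes by
$$\theta\,n(n+1)\int(Qx\cdot x)\,x\otimes x,$$
which is a non-zero multiple of $\theta Q$. So it is invertible for small $\theta\ne0$.

*Case (C2).* Let $\nabla f(b)=0$ and $\Delta f(b)=0$, and let $\xi=(0,t)$ in the chart centered at $b$. Let $\alpha^\top$ be the component of $\alpha\in\mathbb R^{n+1}$ orthogonal to $b$. By Lemma 2.1, $\nabla\Gamma_f(\xi)=o(t^2)$ and
$$\nabla\Gamma_{\alpha\cdot x}(\xi)=\Big(2t\alpha^\top,\ -\frac{4n}{n-2}t^2\,\alpha\cdot b\Big)+o(t^2|\alpha|).$$
This linear map of $\alpha$ has an inverse of norm $O(t^{-2})$. So there is $\alpha=o(1)$ for which $f+\alpha\cdot x$ satisfies (C1).

*Case (C3).* Suppose that $a\in\mathcal K^-$ is degenerate. In the chart centered at $a$, let $e$ be a unit vector in the kernel of the Hessian. Then $Df(\theta e)=o(\theta)$. Subtracting a quadratic form of size $o(1)$, multiplied by a fixed cut-off function, we make both $0$ and $\theta e$ critical. So we may assume that $\mathcal K^-$ contains two points. A further small perturbation, by a multiple of the squared distance near each of them, makes them nondegenerate. □
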